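# Key Reconciliation with Iterated Parity Checks for Quantum Cryptography Beyond the Point-to-Point Homodyne Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance of continuous-variable quantum key distribution (CV-QKD) is limited by the cost of reconciliation and by the number of pulses $N$ needed to detect an eavesdropper. With low-density parity-check (LDPC) codes and $N=2\times10^{12}$, Milicevic et al. obtained $4.10\times10^{-7}$ bits/pulse at 160 km against collective Gaussian attacks. This work first proves that every point-to-point homodyne protocol needs $N=\Omega(T^{-2})$ pulses at transmittance $T$, so that no such protocol reaches 264 km with the same parameters. It then introduces a protocol that needs only $N=O(T^{-1})$ pulses. The protocol keeps the homodyne detectors, moves the source to an untrusted squeezer at the midpoint, and replaces LDPC decoding by iterated parity checks and one BCH code. Its keys are $10^{-10}$-secure against general attacks, and it aborts with probability below 0.1. With 10 dB of squeezing and the same fiber, detectors and $N$, it yields $5.1\times10^{-7}$ bits/pulse at 160 km, 2079 bits at 260 km, and 112 bits at 270 km. Each tenfold increase in $N$ adds 50 km, against 25 km for the point-to-point limit. The $T^{-1}$ scaling is optimal for a midpoint source.

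## I. Introduction

CV-QKD lets two remote parties, Alice and Bob, generate a secret key with room-temperature homodyne detectors [1]. Two challenges arise at long distance. The first is to reconcile data at a very low signal-to-noise ratio. The second is to certify, from finitely many pulses, that an eavesdropper, Eve, has added almost no noise.

Milicevic et al. addressed the first challenge with quasi-cyclic multi-edge LDPC codes and 8-dimensional reconciliation, and calculated a maximum distance of 160 km [2]. Later work has raised the reconciliation dimension [3], [4], and an experiment has reached 202.81 km of ultralow-loss fiber, or about 32 dB [5]. Better codes do not address the second challenge. Leverrier et al. observed that estimating the excess noise takes on the order of $T^{-2}$ samples [6], and Ruppert et al. found that a tenfold larger block buys about 25 km [7].

This work proves that the $T^{-2}$ law binds every point-to-point homodyne protocol, and then overcomes it. A squeezed vacuum is split at the midpoint of the fiber, so each detector sees transmittance $\sqrt T$ and the noise can be certified with $O(T^{-1})$ pulses. The difficulty is that the raw bits then agree with probability only $1/2+O(\sqrt T)$. The new ingredient is a local filter on the homodyne outcomes. For bits that agree, it leaves no phase error under pure loss. Under any attack, the phase errors are bounded by two directly measured quantities. Parity checks can then amplify the weak correlation without exposing the key.

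The construction draws on several earlier ideas.

- Weedbrook proposed CV-QKD with entanglement in the middle [8], and Zhang et al. analyzed it against general attacks [9]. Eberle et al. used a single squeezer as an entanglement source for QKD [10].
- The closest work is that of Navascués et al. [11], who distilled key from sufficiently entangled Gaussian states by homodyne post-selection and Maurer's advantage distillation [12]. Their analysis is asymptotic, assumes a known state, and has a yield exponentially small in the repetition length.
- Iterated parity checks are due to Gander and Maurer [13]. Jost et al. established their inverse-quadratic yield in a classical model [14], and Gottesman and Lo gave their quantum analysis [15].
- Qubits defined by quadrature translations appear in [16], and the use of squeezing to cancel leakage in a lossy channel appears in [17].
- Matsuura et al. bounded phase errors by an operator inequality with a bounded witness [18]. The product form of the statistical test follows [19].

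Section II presents the model and the point-to-point limit. Section III introduces the protocol and proves its security. Section IV derives the key lengths and distances and compares them with other CV-QKD systems. All numerical values for the new protocol are evaluations of closed-form bounds. No simulation or experiment is reported.

## II. Background

### A. Quantum Transmission and Measurement

Quadratures are in shot-noise units, so $[x,p]=2i$ and the vacuum has variance 1. The parameters are those of [2]: fiber loss 0.2 dB/km, input-referred excess noise $\epsilon=0.005$, detector efficiency $\eta=0.606$, and trusted electronic noise $V_{\rm el}=0.041$.

After its output is divided by $\sqrt{1+V_{\rm el}}$, such a detector is equivalent to an ideal one behind a loss $\eta'=\eta/(1+V_{\rm el})\approx0.58213$. This loss is conceded to Eve. An honest link therefore maps a quadrature $q$ to the outcome

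$$y=\sqrt t\,q+\mathcal N(0,\,1-t+t\epsilon). \tag{1}$$

At distance $d$ km, let $T=10^{-0.02d}$. Then $t=\eta'T$ for a point-to-point link, and $t=\eta'\sqrt T$ for each arm of a midpoint link.

The honest midpoint source mixes vacuum with squeezed vacuum on a balanced beam splitter. The sum mode is vacuum, and the difference mode has $x$-variance 0.1. Put $\omega=t\epsilon$. At the detectors, $(x_A+x_B)/\sqrt2$ and $(x_A-x_B)/\sqrt2$ are independent centered Gaussians with variances

$$V_+=1+\omega,\qquad V_-=1+\omega-0.9\,t. \tag{2}$$

The variable $(p_A+p_B)/\sqrt2$ is also a centered Gaussian of variance $V_+$. The anti-squeezed quadrature is never used.

### B. Composable Security

A protocol is $\varepsilon_s$-secure if, for every attack,

$$\tfrac12\big\|\rho_{K_AK_BE}-\tau_{K_AK_B}\otimes\rho_E\big\|_1\le\varepsilon_s .$$

Here $\rho$ is the subnormalized state on the event that the protocol accepts, $E$ includes the authenticated public transcript, and $\tau$ is a pair of identical uniform keys. Below, $h$ is the binary entropy in bits and $D$ is the binary relative entropy in nats.

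### C. Distance Limit with Finite-Size Effects

The following bound is a quantitative form of the principle that key distribution requires verified entanglement [20].

**Theorem 1.** *Suppose Bob receives at most $N$ pulses over the link (1), with $t<1/2$ and $\epsilon<2$, and measures each by homodyne detection at an adaptively chosen phase. The source states, Alice's operations and the public discussion are arbitrary. If the protocol outputs at least one bit, is $\varepsilon_s$-secure, and aborts with probability at most 0.1 on the honest link, then*

$$Nt^2\ge(1-2t)\ln\frac1{20\,\varepsilon_s}. \tag{3}$$

*Proof.* Let Eve heterodyne each pulse as it enters Bob's link. She sends Bob a coherent state centered on her outcome, scaled by the amplitude transmission of the fiber.

Given her outcomes and the transcript, the first key bits $K_A$ and $K_B$ are independent, and she can sample an independent copy $K_E$ of $K_B$. Let $p_{\rm acc}$ be the acceptance probability under this attack. The event "accept and $K_A=K_B\ne K_E$" has probability at most $p_{\rm acc}/4$, while for ideal keys it has probability $p_{\rm acc}/2$. Hence $p_{\rm acc}\le4\varepsilon_s$.

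A heterodyne outcome $\tilde q$ along any phase equals $q+\mathcal N(0,1)$. Under the attack, Bob sees $\sqrt t\,\tilde q+G_i$ with $G_i\sim\mathcal N(0,1)$. By (1), the honest link has the same description with $G_i\sim\mathcal N(0,1-\Delta)$, where $\Delta=(2-\epsilon)t$. Acceptance is therefore the same randomized function of $G_1,\dots,G_N$ in both cases.

Write $G_i=\sqrt{1-\Delta}\,g_i$. The log-likelihood ratio of the honest link to the attack is $-\frac N2\ln(1-\Delta)-\frac\Delta2\sum g_i^2$. When $\sum g_i^2\ge N$, it is at most

$$\frac N2\big(-\ln(1-\Delta)-\Delta\big)\le\frac{N\Delta^2}{4(1-\Delta)}\le\frac{Nt^2}{1-2t}.$$

On the honest link, $\Pr[\sum g_i^2<N]<0.7$. Indeed, this chi-square probability is below 0.69 for $N=1,2$. Replacing $N=2\alpha$ by $N+2$ changes it by $\big(\int_\alpha^{\alpha+1}y^\alpha e^{-y}dy-\alpha^\alpha e^{-\alpha}\big)/\Gamma(\alpha+1)$, which is negative.

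It follows that $p_{\rm acc}\ge(0.9-0.7)\,e^{-Nt^2/(1-2t)}$, which gives (3). ∎

The same proof covers a heterodyne receiver, which provides $2N$ samples with $t/2$ in place of $t$.

For a point-to-point link with $N=2\times10^{12}$ and $\varepsilon_s=10^{-10}$, (3) requires $T\ge5.43\times10^{-6}$, so $d<263.3$ km. For a midpoint source, the theorem applies to Bob's arm and gives only $N=\Omega(T^{-1})$. The next two sections attain this scaling.

## III. Iterated Parity Checks for Reconciliation

### A. Protocol

The parameters are $N\ge10^{10}$, a test weight $0<a\le e^{-5}$, a threshold $Q_0>0$, a block length $L=2^k$, a string length $m$, a correction radius $r<m/2$, and a key length $\ell$.

The **filter** maps an outcome $x$ to the bit $s\in\{+1,-1\}$ with probability

$$w_s(x)=c\,e^{-(x-2s)^2/2},\qquad c=0.999,$$

and otherwise rejects it. These probabilities are valid. For $|x|$ in $[0,1]$, $[1,1.8]$ and $[1.8,\infty)$, the two exponentials sum to at most 0.75, 0.992 and 1.0008, respectively.

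Let $\Gamma=\ln(1/a)$. Set $\gamma(u)=e^u$ for $|u|\le\Gamma$ and $\gamma(u)=2$ otherwise. With $S=x_A+x_B$, the **test functions** are

$$Z_x=\frac{\gamma(S-2)+\gamma(-S-2)}2-e^{-1},\qquad Z_p=e^{-1}-\cos(p_A+p_B).$$

One of the two arguments of $\gamma$ is negative, so $|aZ_x|\le\frac12+a<0.6$. Also $|aZ_p|<0.6$.

1. **Measurement.** For each pulse, each party independently measures $x$ with probability 2/3 and $p$ otherwise. The bases are announced after all $N$ pulses have been measured.
2. **Sifting.** Rounds with different bases are dropped, and every $pp$ round is a $p$-test. A public coin makes each $xx$ round an $x$-test with probability 1/4 and a key round otherwise. Each test type thus has probability 1/9, and key rounds have probability 1/3. Both parties apply the filter in all $xx$ rounds, and keep the key rounds that neither rejects.
3. **Testing.** The test data are disclosed. Let $Z_i$ be $Z_x$ or $Z_p$ in a test round and 0 otherwise, and let $Q=-\sum_i\ln(1-aZ_i)$. The parties abort unless $Q\le Q_0$ and at least $0.015N$ of the $x$-tests produced two equal bits.
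4. **Parity checks.** The key bits are permuted by a public uniform permutation, and the following is done $k$ times. Consecutive bits are paired, and both parties announce the parity of each pair. They keep the first bit of a pair if the parities agree, and discard everything else. At the end they retain the first $m$ bits, aborting if fewer remain.
5. **Error correction.** Alice sends the syndrome of a shortened binary BCH code that corrects $r$ errors, which takes at most $r\lceil\log_2(m+1)\rceil$ bits. Bob flips at most $r$ bits to match it. They abort if this fails or if their 36-bit two-universal hashes differ.
6. **Privacy amplification.** They apply a two-universal hash with $\ell$ output bits.

Eve may prepare any joint state of the $2N$ incoming modes and her own system. In particular, the source is untrusted.

### B. Phase Errors of the Filter

In a key round, the measurement and filter can be implemented by the operator $K:L^2(\mathbb R)\to\mathbb C^2\otimes L^2(\mathbb R)$ given by

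$$(K\psi)(s,\xi)=\sqrt{w_s(\xi+s)}\;\psi(\xi+s),$$

followed by a measurement of the qubit $s$. The outcome $s$ then has measurement operator $w_s(x)$, as required.

Label the Bell states of Alice's and Bob's qubits by a bit error $b$ and a phase error $z$. The label $(b,z)=(0,1)$ belongs to $|\Phi^-\rangle=(|{+}{+}\rangle-|{-}{-}\rangle)/\sqrt2$. Its measurement operator on the incoming modes is

$$O=(K\otimes K)^\dagger\big(|\Phi^-\rangle\langle\Phi^-|\otimes I\big)(K\otimes K).$$

**Lemma 1.** $O\le e^{-1}(Z_x+Z_p)$ *as operators on the two modes.*

*Proof.* For a two-mode wavefunction $\psi$, put $\psi_\pm=\psi(\xi\pm1,\zeta\pm1)$ and $u=\xi+\zeta$. Since

$$w_\pm(\xi\pm1)\,w_\pm(\zeta\pm1)=c^2e^{-1-(\xi^2+\zeta^2)/2\pm u},$$

we have

$$\langle\psi|O|\psi\rangle=\frac{c^2}{2e}\iint e^{-(\xi^2+\zeta^2)/2}\,\big|e^{u/2}\psi_+-e^{-u/2}\psi_-\big|^2\,d\xi\,d\zeta. \tag{4}$$

The integrand is at most

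$$\gamma(u)|\psi_+|^2+\gamma(-u)|\psi_-|^2-2\,{\rm Re}\,\overline{\psi_+}\psi_-. \tag{5}$$

For $|u|\le\Gamma$, this follows by dropping the Gaussian factor. For $|u|>\Gamma\ge5$, expression (5) is at least $|\psi_+|^2+|\psi_-|^2$. By Cauchy–Schwarz and $\xi^2+\zeta^2\ge u^2/2$, the integrand is at most $2e^{-u^2/4}\cosh u$ times that sum, and this factor is below 1.

Now integrate (5). The first two terms give $\langle\gamma(S-2)+\gamma(-S-2)\rangle$. The operator $e^{i(p_A+p_B)}$ translates both coordinates by 2, so the last term gives $-2\langle\cos(p_A+p_B)\rangle$. The total is $2\langle Z_x+Z_p\rangle$. ∎

Equation (4) explains the choice of source. It vanishes whenever $\psi=e^{-(x_A+x_B)^2/8}f(x_A-x_B)$, that is, whenever the sum mode is vacuum. Equal loss on the two arms preserves this property. The difference mode, which creates the correlation, causes no phase errors among bits that agree.

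### C. Finite Secret Key Length

**Theorem 2.** *Let $n_0=0.0449N$ and $mL\le n_0/2$. Suppose $\theta<1/2$ and $P\le\bar P\le1/2$ satisfy*

$$\theta\ge\frac{Q_0+50}{n_0\ln(1+ea/3)},\qquad P\ge\frac{1-(1-2\theta)^L}2,\qquad mD(\bar P\|P)\ge50. \tag{6}$$

*Then the protocol is $10^{-10}$-secure against general attacks with key length*

$$\ell=\big\lfloor m(1-h(\bar P))\big\rfloor-r\big(1+\lceil\log_2(m+1)\rceil\big)-108. \tag{7}$$

*Proof.* Implement the key rounds with $K$. Implement each parity check by a CNOT on each side, followed by measurement of the target qubits. Measuring the final $m$ qubit pairs then reproduces the actual protocol.

The bilateral CNOT maps Bell labels as

$$(b_1,z_1),(b_2,z_2)\mapsto(b_1,z_1\oplus z_2),(b_1\oplus b_2,z_2).$$

Survival depends only on $b_1\oplus b_2$, and the targets are discarded. The joint distribution of the abort decisions through step 4 and the final Bell labels is therefore unchanged if all pairs are measured in the Bell basis after step 2 [15]. Parts 1 and 2 analyze that classical experiment.

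*1) Errors before the parity checks.* Let $n_c$ be the number of pairs with $b=0$, and let $W$ be the number with $(b,z)=(0,1)$.

Assign round $i$ a factor $F_i$. It equals $1-aZ_i$ in a test round, $1+ea/3$ in a key round with label $(0,1)$, and 1 otherwise. Averaged over the round type, this factor is represented by the positive operator

$$M=I-\frac a9(Z_x+Z_p)+\frac{ea}9\,O,$$

and $M\le I$ by Lemma 1. The round types are independent of each other and of the incoming state $\rho$. Hence $\mathbb E\prod_iF_i={\rm Tr}\,\rho M^{\otimes N}\le1$ for every $\rho$.

Since $\prod_iF_i=e^{-Q}(1+ea/3)^W$, Markov's inequality gives

$$\Pr[Q\le Q_0,\ W>\theta n_0]\le e^{-50}.$$

Next use the factor $1.0015$ for an $x$-test with equal bits, $0.9995$ for a key round with $b=0$, and 1 otherwise. The two events have the same measurement operator, and their round types have probabilities 1/9 and 1/3. The averaged operator is therefore exactly $I$. The probability that step 3 passes while $n_c<n_0$ is at most

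$$\exp\!\big[-N(0.015\ln1.0015+0.0449\ln0.9995)\big]\le e^{-2.7\times10^{-8}N}\le e^{-50}.$$

*2) Errors after the parity checks.* Suppose $n_c\ge n_0$ and $\vartheta=W/n_c\le\theta$. The case $W=0$ is trivial, so let $W\ge1$.

Condition on the permuted string of $b$ labels, which fixes all pairings. Each final pair descends from $L$ original pairs with a common $b$, and its phase label is the XOR of theirs. The $W$ phase errors are uniformly placed among the $n_c$ positions with $b=0$. Only $n'\le mL\le n_c/2$ of these positions enter the final pairs.

Let $B(n,j)$ be the Binomial$(n,\vartheta)$ probability of $j$. A pattern with $j$ errors on the $n'$ positions has its i.i.d. Bernoulli$(\vartheta)$ probability, multiplied by $B(n_c-n',W-j)/B(n_c,W)$.

The standard Stirling bound gives $B(n_c,W)\ge[8n_c\vartheta(1-\vartheta)]^{-1/2}$. Fourier inversion, with $|1-\vartheta+\vartheta e^{iy}|\le e^{-2\vartheta(1-\vartheta)y^2/\pi^2}$ on $[-\pi,\pi]$, gives $B(n,j)\le\sqrt\pi\,[8n\vartheta(1-\vartheta)]^{-1/2}$ for all $j$. The multiplier is thus at most $\sqrt{2\pi}<3$.

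In the i.i.d. model, the blocks have independent phase labels, each equal to 1 with probability at most $P$. By the Chernoff bound and (6), more than $\bar Pm$ final pairs have label $(0,1)$ with probability at most $3e^{-50}$.

*3) Secrecy.* Return to the quantum state after step 4, subnormalized on not having aborted, and give Eve its purification. Project onto label strings with at most $\bar Pm$ entries $(0,1)$. Parts 1 and 2 show that this removes weight at most $5e^{-50}$, so it moves the state by at most $\sqrt5\,e^{-25}$ in trace distance.

Write the projected state as $\sum_{\mathbf b}\sum_{\mathbf z\in G_{\mathbf b}}|\Phi_{\mathbf b,\mathbf z}\rangle|E_{\mathbf b,\mathbf z}\rangle$, and measure the qubits.

If $|\mathbf b|>r$, Bob cannot recover Alice's string, and the hash check passes with probability at most $2^{-36}$.

If $|\mathbf b|\le r$, he recovers it and the protocol accepts. In this case $|G_{\mathbf b}|\le2^{r+mh(\bar P)}$. When Alice's string is $\mathbf s\in\{0,1\}^m$, Eve holds the vector $2^{-m/2}\sum_{\mathbf z}(-1)^{\mathbf s\cdot\mathbf z}|E_{\mathbf b,\mathbf z}\rangle$. By Cauchy–Schwarz, its outer product is at most

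$$2^{-m}|G_{\mathbf b}|\sum_{\mathbf z}|E_{\mathbf b,\mathbf z}\rangle\langle E_{\mathbf b,\mathbf z}|.$$

So $\mathbf s$ has min-entropy at least $m(1-h(\bar P))-r$, even if Eve also learns $\mathbf b$. After the syndrome and the 36-bit hash, at least $\ell+72$ bits remain.

The leftover hash lemma [21] states that hashing a string of conditional min-entropy $H$ to $\ell$ bits leaves trace distance at most $\frac12 2^{(\ell-H)/2}$ from an ideal key. The projection is counted twice, once for the real state and once for the ideal state. Altogether,

$$\varepsilon_s\le2\sqrt5\,e^{-25}+2^{-36}+2^{-37}<10^{-10}.\qquad∎$$

## IV. Secret Key Rate and Distance

### A. Abort Probability

Theorem 2 makes no assumption about the channel. The model (2) is needed only to show that an honest run usually accepts.

**Lemma 2.** *Let $t\le0.02$, $N\ge2\times10^{12}$ and $\lambda=0.9t$, and set*

$$a=\frac{35}{\sqrt N},\qquad Q_0=76+0.082Na\omega,\qquad \mu=\frac{0.045N(1-e^{-\lambda})}L,\qquad \nu=me^{-L\lambda}.$$

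*Suppose that $r+1>\nu$ and*

$$m\le\mu-1-7\sqrt\mu,\qquad (r+1)\ln\frac{r+1}\nu-(r+1)+\nu\ge3.65. \tag{8}$$

*Then the protocol aborts with probability below 0.1 on the honest link.*

*Proof.* There are four ways to abort.

*1) The test on $Q$.* Let $\tilde Z=e^{-2}\cosh S-e^{-1}$. It equals $Z_x$ outside the event $\mathcal T=\{|S|>\Gamma-2\}$. On $\mathcal T$, we have $|Z_x|\le\tilde Z+1$.

Since $\Gamma>10.6$ and $\omega\le10^{-4}$, we have $\Pr\mathcal T\le e^{-(\Gamma-2)^2/(4V_+)}<10^{-8}$. Using $Na=1225e^\Gamma$, the same bound gives $Na\Pr\mathcal T/9\le0.06$.

The Gaussian identities $\mathbb E\cosh(jS)=e^{j^2V_+}$ and $\mathbb E\cos(j(p_A+p_B))=e^{-j^2V_+}$ give

$$\mathbb E\tilde Z+\mathbb EZ_p=2e^{-1}\sinh\omega,$$

$$\mathbb E\tilde Z^2+\mathbb EZ_p^2=\tfrac12\big(1+e^{-4}+e^{4\omega}+e^{-4-4\omega}\big)-2e^{-2}(2\cosh\omega-1)<0.748.$$

They also give $\mathbb E(e^{-2}\cosh S)^3<5.04$. Using Minkowski's inequality for the second and third moments,

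$$Na\,\mathbb EZ_i\le0.082Na\omega+0.06,\qquad \mathbb EZ_i^2\le0.75/9,\qquad \mathbb E|Z_i|^3\le3.$$

For $|y|\le0.6$, Taylor's theorem gives $(1-y)^{-1/4}\le1+\frac y4+\frac5{32}y^2+0.3|y|^3$. Therefore

$$\mathbb E\,e^{Q/4}\le\exp\!\big(0.082Na\omega/4+16\big),$$

and $\Pr[Q>Q_0]\le e^{-3}<0.05$.

*2) The count of equal bits.* By Gaussian integration, an $xx$ round gives equal or unequal bits with probabilities

$$A_==\frac{2c^2e^{-4/(1+V_+)}}{\sqrt{(1+V_+)(1+V_-)}},\qquad A_{\ne}=\frac{2c^2e^{-4/(1+V_-)}}{\sqrt{(1+V_+)(1+V_-)}}.$$

Since $V_+\ge1$ and $V_++V_-\le2$,

$$A_=\ge c^2e^{-2}>0.135064,\qquad \Lambda:=\ln\frac{A_=}{A_{\ne}}=\frac{4(V_+-V_-)}{(1+V_+)(1+V_-)}\ge\lambda.$$

Thus $A_=/9>0.015007$. By Hoeffding's inequality, the count fails with probability at most $e^{-196}$.

*3) The number of survivors.* Each parity round doubles the log-odds of agreement. After $j$ rounds, the $N_j$ surviving bits agree independently with probability $\pi_j=1/(1+e^{-2^j\Lambda})$. Given $N_j$, the count $N_{j+1}$ is Binomial$(\lfloor N_j/2\rfloor,\alpha_j)$, where $\alpha_j=\pi_j^2+(1-\pi_j)^2$.

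Define $\mu_0=\mathbb EN_0$ and $\mu_{j+1}=\alpha_j\mu_j/2$. Then $\mu_{j+1}\pi_{j+1}=\mu_j\pi_j^2/2$, and the product telescopes:

$$\mu_k\ge\mu_k\pi_k=\frac{NA_=}{3L}\prod_{j<k}\pi_j=\frac{NA_=}{3L}\cdot\frac{1-e^{-\Lambda}}{1-e^{-L\Lambda}}\ge\mu.$$

By induction, $\mu_j-1\le\mathbb EN_j\le\mu_j$ and ${\rm Var}\,N_j\le\mu_j$. The variance step is

$${\rm Var}\,N_{j+1}\le(1-\alpha_j)\mu_{j+1}+\alpha_j^2\big(\tfrac12\sqrt{\mu_j}+\tfrac14\big)^2\le\mu_{j+1},$$

which holds because $\mu_j\ge2$. Cantelli's inequality and (8) give $\Pr[N_k<m]\le1/50$.

*4) Decoding.* The number of errors in the final string is binomial with mean at most $\nu$. By the Chernoff bound and (8), it exceeds $r$ with probability at most $e^{-3.65}<0.026$.

The four probabilities sum to less than 0.1. ∎

### B. Key Length Results

For $N=2\times10^{12}$, the parameters of Lemma 2 allow any $\theta\ge6.26\times10^{-5}+2.02\,\omega$ in (6). Table I lists three operating points. The last condition in (6) follows in each case from

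$$D(\bar P\|P)=\int_P^{\bar P}\frac{\bar P-y}{y(1-y)}\,dy\ge\frac{(\bar P-P)^2}{2\bar P(1-\bar P)}.$$

**Table I. Operating points for $N=2\times10^{12}$**

| Distance | 160 km | 260 km | 270 km |
|---|---|---|---|
| $t$ | $1.46225\times10^{-2}$ | $1.46225\times10^{-3}$ | $1.16151\times10^{-3}$ |
| $L$ | 512 | 4096 | 8192 |
| $\mu$, at least | 2,298,000 | 28,897 | 11,478 |
| $m$ | 2,280,000 | 27,700 | 10,700 |
| $\nu$, at most | 2702 | 126.4 | 2.044 |
| $r$ | 2850 | 158 | 6 |
| $\theta$ | $2.11\times10^{-4}$ | $7.74\times10^{-5}$ | $7.44\times10^{-5}$ |
| $P$ | 0.0972 | 0.2348 | 0.3523 |
| $\bar P$ | 0.100 | 0.262 | 0.400 |
| $1-h(\bar P)$, at least | 0.5310 | 0.17024 | 0.02904 |
| Bits charged for $r$ errors in (7) | 65,550 | 2528 | 90 |
| **Key length $\ell$, at least** | **1,145,000** | **2079** | **112** |

Including aborted runs, the rate at 160 km is at least $0.9\,\ell/N>5.1\times10^{-7}$ bits/pulse.

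**Theorem 3.** *For every integer $j\ge0$, the protocol with $N=4^j\cdot2\times10^{12}$ pulses yields 2079 key bits at every distance up to $260+30.1j$ km. It yields 112 key bits at every distance up to $270+30.1j$ km. It is $10^{-10}$-secure against general attacks, and aborts with probability below 0.1 on the honest link.*

*Proof.* Start from a column of Table I. Replace $(N,t,L)$ by $(4^jN,2^{-j}t,2^jL)$, and keep $m$, $r$, $P$ and $\bar P$. Halving $t$ adds $100\log_{10}2>30.1$ km.

The quantities $Na\omega$, $Q_0$ and $\nu$ are unchanged, and $\mu$ does not decrease. So (8) still holds.

By concavity of the logarithm, $\theta$ can be replaced by $2^{-j}\theta$. Since $(1-2^{1-j}\theta)^{2^jL}\ge(1-2\theta)^L$, (6) still holds. Theorem 2 and Lemma 2 now apply.

At a shorter distance, the parties add loss to reach the same $t$. This leaves the input-referred noise $\epsilon$ unchanged. ∎

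For $d\ge270$ km, Theorems 1 and 3 determine the order of the least number of pulses for a midpoint homodyne system at these security and abort levels:

$$\frac{58}T\le N_{\min}\le\frac{3.2\times10^7}T.$$

### C. Computational Cost

The filter and the tests take a constant number of operations per pulse. About $0.09N$ bits survive sifting. After one permutation, all parity rounds together use fewer XOR operations than there are sifted bits, so each party performs fewer than 0.1 XORs per pulse. BCH decoding takes $O(mr)$ field operations, and $mr<N/300$ throughout Table I.

For comparison, the decoder of [2] averages 451 iterations at 160 km, which amounts to more than 1000 edge updates per reconciled sample. The price of the saving is interaction: Table I uses between 9 and 13 parity rounds.

### D. Comparison to Other CV-QKD Implementations

**Table II. Distance at a given number of pulses**

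| $N$ | LDPC scheme [2] | Any point-to-point homodyne protocol (Theorem 1) | This work (Theorem 3) |
|---|---|---|---|
| $2\times10^{12}$ | 160 km | below 264 km | **270 km** |
| $3.2\times10^{13}$ | – | below 294 km | **330 km** |
| $5.12\times10^{14}$ | – | below 324 km | **390 km** |
| $8.192\times10^{15}$ | – | below 354 km | **450 km** |

The result of [2] assumes collective Gaussian attacks, and its key rate formula has no confidence interval for the excess noise. Theorem 2 covers general attacks and includes all statistical errors.

Among recent results, a composably secure integrated system has reached 100 km [22], and a general-attack analysis of discrete modulation reports 78 km at block size $10^{12}$ [23]. Those works use different parameters, so Theorem 1 is the more informative benchmark. It covers every modulation, code and two-way post-processing on a point-to-point homodyne or heterodyne link, and the present protocol exceeds it in every row of Table II.

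Twin-field protocols with Gaussian modulation can exceed the repeaterless rate bound, using on-off photon detectors at a relay [24], [25]. The present protocol does not exceed that bound, but it needs no photon detectors. The finite-size analysis in [25] needs about $3\times10^{14}$ pulses at 300 km against collective attacks. Theorem 3 reaches that distance with $8\times10^{12}$.

The improvement has costs and limits. It requires a midpoint squeezer, and the numerical results assume 10 dB of squeezing, a level demonstrated at 1550 nm [26]. The arms must be balanced and phase-locked, since any anti-squeezing that leaks into the sum mode counts toward $\epsilon$. The detectors are modeled with unlimited range and resolution. The keys at the maximum distance are short, and the cost of authentication is not deducted. Where the block is large enough for a point-to-point system to approach its asymptotic rate, that system has the higher rate.

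## V. Conclusion

This work showed that point-to-point homodyne CV-QKD needs $\Omega(T^{-2})$ pulses, and that an untrusted midpoint squeezer reduces the requirement to $\Theta(T^{-1})$. A Gaussian filter, one operator inequality and iterated parity checks give an explicit protocol with composable security against general attacks. With the fiber, detectors and block size of [2], the distance grows from 160 km to 270 km, beyond the limit of all point-to-point homodyne protocols. The large gap between the constants in the upper and lower bounds on $N_{\min}$ remains open.

## References

[1] F. Grosshans and P. Grangier, *Phys. Rev. Lett.* 88, 057902 (2002).

[2] M. Milicevic, C. Feng, L. M. Zhang, and P. G. Gulak, "Key reconciliation with low-density parity-check codes for long-distance quantum cryptography," arXiv:1702.07740.

[3] J. Dai, X.-Q. Jiang, T. Wang, P. Huang, and G. Zeng, arXiv:2508.06338.

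[4] L. Martial, A. Rosio, E. Diamanti, A. Cassagne, and B. Gouraud, arXiv:2606.02323.

[5] Y. Zhang et al., *Phys. Rev. Lett.* 125, 010502 (2020).

[6] A. Leverrier, F. Grosshans, and P. Grangier, *Phys. Rev. A* 81, 062343 (2010).

[7] L. Ruppert, V. C. Usenko, and R. Filip, *Phys. Rev. A* 90, 062310 (2014).

[8] C. Weedbrook, *Phys. Rev. A* 87, 022308 (2013).

[9] Y.-C. Zhang, Z. Chen, C. Weedbrook, S. Yu, and H. Guo, arXiv:1811.11973.

[10] T. Eberle et al., arXiv:1110.3977.

[11] M. Navascués, J. Bae, J. I. Cirac, M. Lewenstein, A. Sanpera, and A. Acín, *Phys. Rev. Lett.* 94, 010502 (2005).

[12] U. Maurer, *IEEE Trans. Inf. Theory* 39, 733 (1993).

[13] M. J. Gander and U. Maurer, "On the secret-key rate of binary random variables," *Proc. IEEE ISIT* (1994).

[14] D. Jost, U. Maurer, and J. L. Ribeiro, "Information-theoretic secret-key agreement: The asymptotically tight relation between the secret-key rate and the channel quality ratio," *Proc. TCC* (2018).

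[15] D. Gottesman and H.-K. Lo, *IEEE Trans. Inf. Theory* 49, 457 (2003).

[16] D. Gottesman and J. Preskill, *Phys. Rev. A* 63, 022309 (2001).

[17] C. S. Jacobsen, L. S. Madsen, V. C. Usenko, R. Filip, and U. L. Andersen, *npj Quantum Inf.* 4, 32 (2018).

[18] T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, *Nat. Commun.* 12, 252 (2021).

[19] Y. Zhang, S. Glancy, and E. Knill, *Phys. Rev. A* 84, 062118 (2011).

[20] M. Curty, M. Lewenstein, and N. Lütkenhaus, *Phys. Rev. Lett.* 92, 217903 (2004).

[21] M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, *IEEE Trans. Inf. Theory* 57, 5524 (2011). For infinite-dimensional side information, see M. Berta, F. Furrer, and V. B. Scholz, *J. Math. Phys.* 57, 015213 (2016).

[22] Y. Xu et al., arXiv:2608.29200.

[23] L. Kamin, I. George, J. Burniston, and F. Kanitschar, arXiv:2609.16105.

[24] M. Ishihara et al., arXiv:2611.17970.

[25] M. Wu et al., arXiv:2612.09679. See also S. Pirandola, arXiv:2611.14044.

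[26] M. Mehmet et al., *Opt. Express* 19, 25763 (2011).
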